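\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[parfill]{parskip}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert #1 \bigr\Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[DKG in 1d below the charge norm]{A short proof of global well-posedness
below the charge norm for the one-dimensional Dirac-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Selberg's theorem that the Dirac-Klein-Gordon system
(DKG) on the line is globally well-posed for spinor data of negative Sobolev
regularity. We regard the scalar field as a given potential, and show by
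integrating along characteristics that the Dirac propagator differs from the
free one by a smoothing operator whose norm is at most quadratic in the
potential. Duality and interpolation then bound the size of the field by a
power less than one of itself, on any finite time interval.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

This note concerns the Cauchy problem for the Dirac-Klein-Gordon system (DKG)
on the line,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
  &-i(\partial_t + \alpha\partial_x)\psi + M\beta\psi = \phi\beta\psi,
  \\
  &(\partial_t^2-\partial_x^2+m^2)\phi = \angles{\beta\psi,\psi}_{\C^2},
\end{aligned}
\right.
\qquad
\alpha=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\quad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
\begin{equation}\label{data}
  (\psi,\phi,\partial_t\phi)\vert_{t=0} = (\psi_0,\phi_0,\phi_1)
  \in \mathcal D := H^{-s}\times H^r\times H^{r-1}.
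\end{equation}
The spinor $\psi$ takes values in $\C^2$, the field $\phi$ is real, and $M,m$
are real constants. In \cite{Selberg,ST} the mass term is written $M\psi$
instead of $M\beta\psi$. That version is covered too, since replacing $\psi$ by
$e^{iMt}\psi$ turns it into \eqref{DKG} with $M=0$.

For $\psi_0\in L^2$, global well-posedness (GWP) is a consequence of the local
theory and the conservation of the charge $\norm{\psi(t)}_{L^2}$; see
\cite{Chadam,Bournaveas,Pecher,MNT}. Local well-posedness (LWP) reaches below
$L^2$. We use it in the following form, due to Selberg and Tesfahun \cite{ST};
Machihara, Nakanishi and Tsugawa \cite{MNT} extended it to $s<1/2$.

\begin{theorem}\label{LWP} \cite{ST,MNT}.
Let $0<s<1/4$ and $s\le r\le 1-s$. For every $B$ there is $\delta(B)>0$ such
that, for data \eqref{data} of norm at most $B$, the system \eqref{DKG} has a
solution $(\psi,\phi,\partial_t\phi)\in C([0,\delta(B)];\mathcal D)$, depending
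continuously on the data. It is unique in an auxiliary space which contains
the smooth functions with compact support in $x$.
\end{theorem}

The first global result with $s>0$ is Selberg's \cite{Selberg}. His proof
combines Bourgain's frequency splitting \cite{Bourgain}, bilinear estimates in
$X^{s,b}$ spaces, and an induction over many short time steps, in which $\phi$
is controlled by a cascade of free waves. Tesfahun \cite{Tesfahun} and Candy
\cite{Candy} enlarged the range of exponents (Table \ref{Table}). They replace
the splitting by the $I$-method, and also rely on bilinear estimates and on the
cascade.

\begin{table}[h]
\caption{GWP for DKG in 1d below the charge norm}
\label{Table}
\def\arraystretch{1.4}
\begin{center}
\begin{tabular}{|r|c|c|}
\hline
& $\psi_0\in H^{-s}$ & $\phi_0\in H^r$, \ $r\le 1-s$
\\
\hline\hline
Selberg \cite{Selberg}, 2007 & $0<s<1/8$ & $r>\sqrt{s^2+s}+s$
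\\
\hline
Tesfahun \cite{Tesfahun}, 2009 & $0<s<1/8$ & $r>\sqrt{s^2+s}-s$
\\
\hline
Candy \cite{Candy}, 2013 & $0<s<1/6$ & $r>\sqrt{(s+1/4)^2+s}-s-1/4$
\\
\hline
\end{tabular}
\end{center}
\end{table}

We shall prove the following theorem without any of these tools.

\begin{theorem}\label{Main}
The Cauchy problem \eqref{DKG}, \eqref{data} is GWP whenever
$$
  0<s<\frac18, \qquad 4s<r\le 1-s.
$$
That is, the solutions of Theorem \ref{LWP} extend to all times, and depend
continuously on the data on every bounded time interval.
\end{theorem}

If $0<s<1/8$, then $s^2+s>9s^2$, so $s+\sqrt{s^2+s}>4s$. Thus Theorem
\ref{Main} contains the main theorem of \cite{Selberg}. Its range lies inside
that of \cite{Candy}; what is new is the proof.

The idea is that the Dirac equation is linear in $\psi$. Let $r<1/2$, and let
$K\ge1$ be the size of $(\phi,\partial_t\phi)$ in $H^r\times H^{r-1}$ on a time
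interval of any given length. Let $R(t)$ be the difference between the Dirac
propagator with potential $\phi$ and the free massless one. We show that
$R(t)\colon L^2\to H^r$ has norm $O(K^2)$. The bound is polynomial, rather than
exponential, because the flux of charge through a null line is bounded
independently of $\phi$. By unitarity, duality and interpolation,
$R(t)\psi_0$ is then $O(K^{2s/r})$ in $L^2$ and $O(K^{4s/r})$ in $H^s$, for
$\psi_0\in H^{-s}$. Inserting this in the equation for $\phi$ gives
$K\le CK^{4s/r}$, which bounds $K$ when $r>4s$.

Some of the ingredients are familiar. That the inhomogeneous part of $\psi$ is
smoother than the data is the starting point of \cite{Selberg}, where it is
proved on short time intervals. The use of local charge conservation for 1d
Dirac equations goes back to Delgado \cite{Delgado}; for the flux bound see,
e.g., Huh \cite{Huh}. Sobolev norms in the null directions are used in the
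local theory of \cite{MNT}.

After a reduction in Section \ref{Prelim}, we estimate $R(t)$ in Section
\ref{Spinor} and $\phi$ in Section \ref{Field}. Section \ref{Conclusion}
completes the proof of Theorem \ref{Main}. Two short computations are postponed
to Section \ref{Lemmas}.

We write $\angles{\xi}=(1+\xi^2)^{1/2}$, $\partial_\pm=\partial_t\pm\partial_x$
and
$$
  \norm{\phi[t]}_{H^r} = \norm{\phi(t)}_{H^r}+\norm{\partial_t\phi(t)}_{H^{r-1}}.
$$
Two classical facts about Sobolev spaces on $\R$ will be needed. One is the
product law
\begin{equation}\label{product}
  \norm{fg}_{H^{-c}}\le C\norm{f}_{H^a}\norm{g}_{H^b}
  \quad\text{if $a+b+c>\tfrac12$ and $a+b,\ a+c,\ b+c\ge0$}.
\end{equation}
The other (see \cite{Strichartz}) is that, uniformly over all intervals $J$,
\begin{equation}\label{cutoff}
  \norm{\ind_J f}_{H^r}\le C\norm{f}_{H^r} \quad\text{if $0\le r<\tfrac12$}.
\end{equation}

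\section{Preliminaries}\label{Prelim}

We identify $\psi$ with the pair
$(u,v)=2^{-1/2}(\psi_1+\psi_2,\psi_1-\psi_2)$. Then \eqref{DKG} reads
\begin{gather}
  \label{Dirac}
  \partial_+u=i(\phi-M)v, \qquad \partial_-v=i(\phi-M)u,
  \\
  \label{KG}
  \partial_+\partial_-\phi+m^2\phi=2\re(u\bar v).
\end{gather}
Since $(\bar u,\bar v,\phi)(-t,-x)$ is again a solution, it is enough to
consider $t\ge0$. Fix $0<T<\infty$. Constants $C$ may depend on $T$, $M$, $m$
and the Sobolev exponents, but on nothing else.

From now on, \emph{smooth} means $C^\infty$ with support in a bounded range of
$x$ for $0\le t\le T$. It is classical that smooth data give a smooth solution
on $[0,T]$; cf.\ \cite{Chadam}. (Conservation of charge, d'Alembert's formula
and Gronwall's lemma bound $\phi$ in $L^\infty$. Then \eqref{Dirac} bounds
$\psi$ in $L^\infty$, and a bounded solution of this semilinear system can be
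continued.)

The main task is to prove, for smooth solutions and $(s,r)$ as in Theorem
\ref{Main}, the a priori estimate
\begin{equation}\label{apriori}
  \norm{(\psi_0,\phi_0,\phi_1)}_{\mathcal D}\le A
  \quad\Longrightarrow\quad
  \sup_{0\le t\le T}\norm{(\psi,\phi,\partial_t\phi)(t)}_{\mathcal D}\le B,
\end{equation}
where $A\ge1$ is arbitrary and $B$ depends only on $A,T,M,m,s,r$. Theorem
\ref{LWP} enters only at the very end, to pass to rough data.

\section{Estimates for $u$ and $v$}\label{Spinor}

In this section we study the linear system \eqref{Dirac} alone. Fix $0<r<1/2$
and $0<t\le T$. Let $\phi$ be any smooth real function, and let $K\ge1$ satisfy
\begin{equation}\label{K}
  \norm{\phi[\tau]}_{H^r}\le K \quad\text{for $0\le\tau\le t$}.
\end{equation}
Denote by $S(t)$ the map $\psi_0\mapsto\psi(t)$ defined by \eqref{Dirac}, and set
$$
  R(t)=S(t)-S_0(t), \qquad\text{where}\quad
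  S_0(t)(u_0,v_0)=\bigl(u_0(\cdot-t),v_0(\cdot+t)\bigr).
$$
For a function $F(\tau,x)$, we write
$$
  F^y(\tau)=\ind_{[0,t]}(\tau)\,F(\tau,y+\tau) \qquad (\tau\in\R)
$$
for its restriction to the right-moving characteristic issuing from $y\in\R$.

As $\phi-M$ is real, smooth solutions of \eqref{Dirac} satisfy
$$
  \partial_t\bigl(\abs{u}^2+\abs{v}^2\bigr)=\partial_x\bigl(\abs{v}^2-\abs{u}^2\bigr).
$$
Hence $S(t)$ is unitary on $L^2$. Moreover,
$$
  \frac{d}{d\tau}\int_{-\infty}^{y+\tau}\abs{\psi(\tau,x)}^2dx
  =2\abs{v(\tau,y+\tau)}^2,
$$
and integration in $\tau$ gives the flux bound
\begin{equation}\label{flux}
  \norm{v^y}_{L^2}\le\norm{\psi_0}_{L^2}\quad\text{for every $y$}.
\end{equation}

The potential has $r$ derivatives along the characteristics, on average. This
is an application of Plancherel's theorem, carried out in Section \ref{Lemmas}.

\begin{lemma}\label{Lines}
If \eqref{K} holds, then $\int_\R\norm{\phi^y}_{H^r}^2dy\le CK^2$.
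\end{lemma}

We can now prove the key estimate.

\begin{lemma}\label{Smoothing}
If \eqref{K} holds, then $\norm{R(t)\psi_0}_{H^r}\le CK^2\norm{\psi_0}_{L^2}$.
\end{lemma}

\begin{proof}
We may take $\psi_0$ smooth. Suppose first that $M=0$, and write
$R(t)\psi_0=(U,V)$. The reflection $x\mapsto-x$ exchanges the roles of $u$ and
$v$, so it suffices to estimate $V$. Integrating the equation for $v$ and
substituting $y=x+t-2\tau$, we get
\begin{equation}\label{V}
  V(x)=i\int_0^t(\phi u)(\tau,x+t-\tau)\,d\tau
  =\frac i2\int_\R(\phi^yu^y)\Bigl(\frac{x+t-y}2\Bigr)\,dy.
\end{equation}
The equation for $u$ expresses $u^y$ as a superposition of indicator functions,
$$
  u^y=u_0(y)\ind_{[0,t]}+i\int_0^t\phi^y(\sigma)v^y(\sigma)\,\ind_{[\sigma,t]}\,d\sigma .
$$
Therefore \eqref{cutoff} and \eqref{flux} give
\begin{align*}
  \norm{\phi^yu^y}_{H^r}
  &\le C\norm{\phi^y}_{H^r}\bigl(\abs{u_0(y)}+\norm{\phi^y}_{L^2}\norm{v^y}_{L^2}\bigr)
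  \\
  &\le C\norm{\phi^y}_{H^r}\abs{u_0(y)}+C\norm{\phi^y}_{H^r}^2\norm{\psi_0}_{L^2}.
\end{align*}
By \eqref{V}, the inequalities of Minkowski and Cauchy-Schwarz, and Lemma
\ref{Lines},
$$
  \norm{V}_{H^r}\le C\int_\R\norm{\phi^yu^y}_{H^r}dy\le C(K+K^2)\norm{\psi_0}_{L^2}.
$$

A mass $M\ne0$ can be absorbed into $\phi$ by localizing. With a smooth
partition of unity, write $\psi_0=\sum_{j\in\mathbb Z}f_j$, where $f_j$ is
supported in $[j-1,j+1]$ and $\sum\norm{f_j}_{L^2}^2\le\norm{\psi_0}_{L^2}^2$.
Fix a real $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-T-1,T+1]$. The solution
with data $f_j$ is supported in $\abs{x-j}\le T+1$, so it solves the massless
system with potential $\phi-M\chi(x-j)$. This potential satisfies \eqref{K}
with $CK$ in place of $K$. Also, the supports of the functions $R(t)f_j$ have
bounded overlap. Hence
$$
  \norm{R(t)\psi_0}_{H^r}^2\le C\sum_j\norm{R(t)f_j}_{H^r}^2
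  \le CK^4\norm{\psi_0}_{L^2}^2 .
$$
For the first inequality, apply Cauchy-Schwarz to the integrands in
$$
  \norm{f}_{H^r}^2\sim\int\abs{f(x)}^2dx
  +\iint\frac{\abs{f(x)-f(x')}^2}{\abs{x-x'}^{1+2r}}\,dx\,dx',
$$
where at each point only boundedly many $j$ contribute.
\end{proof}

\begin{corollary}\label{Interpolated}
If \eqref{K} holds, $a,b\ge0$ and $a+b\le r$, then
$$
  \norm{R(t)\psi_0}_{H^b}\le CK^{2(a+b)/r}\norm{\psi_0}_{H^{-a}}.
$$
\end{corollary}

\begin{proof}
By interpolation it suffices to treat the three vertices of the triangle. The
case $(a,b)=(0,0)$ holds by unitarity, and $(0,r)$ is Lemma \ref{Smoothing}.
The case $(r,0)$ is equivalent to the bound of Lemma \ref{Smoothing} for the
adjoint
$$
  R(t)^*=S(t)^{-1}-S_0(t)^{-1}.
$$
Now if $\psi$ solves \eqref{Dirac}, then $\psi(t-\tau,-x)$ solves \eqref{Dirac}
with mass $-M$ and potential $-\phi(t-\tau,-x)$, and the latter also satisfies
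\eqref{K}. Up to conjugation by $x\mapsto-x$, $R(t)^*$ is therefore the
operator $R(t)$ of this reversed system, to which Lemma \ref{Smoothing} applies.
\end{proof}

\section{Estimates for $\phi$}\label{Field}

Now let $(u,v,\phi)$ be a smooth solution of \eqref{Dirac}, \eqref{KG} whose
data have norm at most $A$ in $\mathcal D$. Suprema in $t$ are taken over
$[0,T]$. Let
$$
  I_\pm F(t,x)=\int_0^tF\bigl(\tau,x\mp(t-\tau)\bigr)\,d\tau
$$
be the solution of $\partial_\pm w=F$, $w(0)=0$. By \eqref{KG},
$$
  \partial_\mp\phi=(\partial_\mp\phi)(0,x\mp t)+2\re I_\pm(u\bar v)-m^2I_\pm\phi,
  \qquad
  \phi=\phi_0+\int_0^t\partial_t\phi\,d\tau.
$$
For any $\rho$, the sum of the $H^{\rho-1}$ norms of $\partial_+\phi$,
$\partial_-\phi$ and $\phi$ is comparable to $\norm{\phi[t]}_{H^\rho}$. So
Gronwall's lemma gives the energy inequality
\begin{equation}\label{energy}
  \sup_t\norm{\phi[t]}_{H^\rho}
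  \le C\norm{\phi[0]}_{H^\rho}+C\sup_{t,\pm}\norm{I_\pm(u\bar v)(t)}_{H^{\rho-1}}.
\end{equation}

The next lemma exploits that $u$ and $v$ travel in opposite directions. It is
a variant of the standard 1d null form estimate (cf.\ \cite{Bournaveas,ST}),
and comes from an explicit formula; see Section \ref{Lemmas}.

\begin{lemma}\label{Null}
Let $a>-1/2$. For any smooth functions $w,z$ and $0\le t\le T$,
\begin{multline*}
  \norm{I_\pm(w\bar z)(t)}_{H^a}
  \\
  \le C\Bigl(\norm{w(0)}_{H^a}+\int_0^T\norm{\partial_+w}_{H^a}d\tau\Bigr)
  \Bigl(\norm{z(0)}_{H^a}+\int_0^T\norm{\partial_-z}_{H^a}d\tau\Bigr).
\end{multline*}
\end{lemma}

Assume for the rest of this section that $4s<r<1/2$, and put
$$
  K=1+\sup_t\norm{\phi[t]}_{H^r}.
$$
Write $(u^{(0)},v^{(0)})(t)=S_0(t)\psi_0$ and $(U,V)(t)=R(t)\psi_0$, so that
$$
  u\bar v=u^{(0)}\overline{v^{(0)}}+F,
  \qquad
  F=u^{(0)}\overline V+U\overline{v^{(0)}}+U\overline V .
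$$
Since $r-1\le-s$, Lemma \ref{Null} with $a=-s$ gives
$$
  \bignorm{I_\pm\bigl(u^{(0)}\overline{v^{(0)}}\bigr)(t)}_{H^{r-1}}\le CA^2 .
$$
Corollary \ref{Interpolated}, with $(a,b)=(s,s)$ and $(s,0)$, gives
\begin{equation}\label{UV}
  \norm{(U,V)(t)}_{H^s}\le CAK^{4s/r},
  \qquad
  \norm{(U,V)(t)}_{L^2}\le CAK^{2s/r}.
\end{equation}
Since $r<1/2$, the product law \eqref{product} maps both $H^{-s}\times H^s$ and
$L^2\times L^2$ into $H^{r-1}$. Therefore
$$
  \norm{I_\pm F(t)}_{H^{r-1}}\le\int_0^T\norm{F(\tau)}_{H^{r-1}}d\tau\le CA^2K^{4s/r}.
$$
Inserting these bounds in \eqref{energy} with $\rho=r$, and recalling that
$A,K\ge1$, we arrive at
\begin{equation}\label{closing}
  K\le CA^2K^{4s/r}.
\end{equation}

\section{Conclusion of the proof}\label{Conclusion}

Suppose first that $4s<r<1/2$. As the solution is smooth, $K$ is finite, so
\eqref{closing} yields
$$
  K\le CA^{2r/(r-4s)}.
$$
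By \eqref{UV}, $\norm{\psi(t)}_{H^{-s}}\le CAK^{2s/r}$. This proves
\eqref{apriori} for $r<1/2$.

Suppose next that $1/2\le r\le1-s$. Here ``bounded'' will mean bounded on
$[0,T]$ in terms of $A,T,M,m,s,r$. Since $s<1/8$, we can fix $r_0\in(4s,1/2)$.
By the case just treated, $\psi$ is bounded in $H^{-s}$ and $\phi$ in $H^{r_0}$.
For $-1/2<a\le-s$, Lemma \ref{Null}, \eqref{Dirac} and \eqref{energy} show that
\begin{equation}\label{gain}
  \text{$\phi\psi$ is bounded in $H^a$}
  \quad\Longrightarrow\quad
  \text{$\norm{\phi[t]}_{H^{\min(r,1+a)}}$ is bounded}.
\end{equation}
By \eqref{product} with the triple $(r_0,-s,1/2-2s)$, the hypothesis of
\eqref{gain} holds for $a=2s-1/2$. This proves \eqref{apriori} if
$r\le1/2+2s$. For larger $r$, it shows that $\phi$ is bounded in $H^{1/2+2s}$.
Then \eqref{product} with the triple $(1/2+2s,-s,s)$ lets us take $a=-s$ in
\eqref{gain}, and \eqref{apriori} follows because $r\le1-s$.

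Finally, take arbitrary data in $\mathcal D$, of norm less than $A$, and
approximate them by smooth data of norm at most $A$. Let $B$ be as in
\eqref{apriori}, and let $\delta=\delta(B)$ be as in Theorem \ref{LWP}. On
$[0,\delta]$ the smooth solutions converge in $\mathcal D$ to the local
solution, which therefore also obeys the bound $B$. We may thus repeat the
argument from time $\delta$ with the same $\delta$, and reach $T$ in finitely
many steps. Uniqueness and continuous dependence on $[0,T]$ are inherited from
Theorem \ref{LWP}. Since $T$ was arbitrary, Theorem \ref{Main} follows.

\section{Proof of Lemmas}\label{Lemmas}

\subsection{Proof of Lemma \ref{Lines}}

Let $Q(\omega,\xi)$ and $G(\omega,\xi)$ be the Fourier transforms in $(\tau,y)$
of $\phi^y(\tau)$ and $(\partial_+\phi)^y(\tau)$. Thus, with a hat denoting the
Fourier transform in $x$,
$$
  Q(\omega,\xi)=\int_0^te^{-i\tau\omega}\,e^{i\tau\xi}\,\widehat\phi(\tau,\xi)\,d\tau .
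$$
By Plancherel's theorem, we must show that
$\norm{\angles{\omega}^rQ}_{L^2}\le CK$, and \eqref{K} gives
$$
  \norm{\angles{\xi}^rQ}_{L^2}+\norm{\angles{\xi}^{r-1}G}_{L^2}\le CK .
$$
Integration by parts in $\tau$ shows that
$\abs{\omega Q}\le\abs{G}+\vert\widehat\phi(0,\xi)\vert+\vert\widehat\phi(t,\xi)\vert$.
Using this where $\abs{\omega}>\angles{\xi}$, and
$\angles{\omega}\le2\angles{\xi}$ elsewhere, we get
$$
  \angles{\omega}^r\abs{Q}
  \le C\angles{\xi}^r\abs{Q}+C\angles{\xi}^{r-1}\abs{G}
  +C\angles{\omega}^{r-1}
  \bigl(\vert\widehat\phi(0,\xi)\vert+\vert\widehat\phi(t,\xi)\vert\bigr).
$$
The last term also has $L^2$ norm at most $CK$, because
$\angles{\omega}^{r-1}\in L^2(\R)$ for $r<1/2$. \qed

\subsection{Proof of Lemma \ref{Null}}

By symmetry we consider only $I_-$. We have
$$
  w(\tau,x)=w(0,x-\tau)
  +\int_0^T\ind_{\tau\ge\sigma}\,(\partial_+w)(\sigma,x-\tau+\sigma)\,d\sigma,
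$$
and similarly for $z$. By Minkowski's inequality it is therefore enough to prove
$$
  \norm{I_-(w\bar z)(t)}_{H^a}\le C\norm{f}_{H^a}\norm{g}_{H^a}
$$
when $w=\ind_{\tau\ge\sigma_1}f(x-\tau)$ and $z=\ind_{\tau\ge\sigma_2}g(x+\tau)$,
with $\sigma_1,\sigma_2\in[0,T]$. Let $\sigma=\max(\sigma_1,\sigma_2)$. The left
side vanishes if $t\le\sigma$, and otherwise
$$
  I_-(w\bar z)(t,x)=\overline{g(x+t)}\,h(x),
  \qquad
  h(x)=\int_\sigma^tf(x+t-2\tau)\,d\tau .
$$
Since $\bigl\vert\int_\sigma^te^{-2i\tau\xi}\,d\tau\bigr\vert\le C\angles{\xi}^{-1}$,
we have $\norm{h}_{H^{a+1}}\le C\norm{f}_{H^a}$. It remains to apply
\eqref{product} with the triple $(a,a+1,-a)$, which is allowed since $a>-1/2$.
\qed

\end{document}
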